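\documentclass{article}
\usepackage[english]{babel}
\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\z}{\boldsymbol{z}}
\newcommand{\T}{^{\mathsf T}}
\newcommand{\avg}[1]{\left\langle #1\right\rangle}

\title{Optical spin tomography in a quantum dot without coincidence counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Quantum dot sources of multiphoton entanglement are limited by the orientation and the fluctuations of the fields that drive their spins. Existing optical tomography of a confined hole returns a noise-averaged Bloch vector from two-photon coincidences, or a noise-averaged process map from three-photon coincidences. Here, we show theoretically that time-integrated single-photon count rates determine the entire joint probability distribution of the ground- and excited-state Larmor vectors, together with the polarization memory and coherence of the excitation. The result holds for quasi-static noise of arbitrary statistics, anisotropic $g$-tensors and finite radiative lifetime. The only ambiguity is a common rotation about the growth axis, which has no effect on the emitted light. We then show that two-photon correlations suffice to fix the polarization state of any number of emitted photons, including the noise memory that a process map omits. At detection efficiency $\eta$, the two tasks require a number of repetitions proportional to $1/\eta$ and $1/\eta^{2}$ respectively, and both exponents are optimal for photon counting.
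\end{abstract}

\section*{Introduction}

All-photonic quantum repeaters consume large entangled states of light \cite{azuma}. In the Lindner--Rudolph protocol, a single precessing spin supplies such states by emitting one photon after each of a series of laser pulses \cite{lindner}. Semiconductor quantum dots (QDs) have realized this protocol \cite{schwartz,cogan23,coste}, recently with up to seven entangled qubits \cite{huet} and with emission in the telecom C-band \cite{peniakov}. The quality of the output depends on the precession of both the ground-state and the excited-state spin, whose axes are set by anisotropic $g$-tensors \cite{serov,ramesh} and perturbed by the slowly varying Overhauser field of the nuclei \cite{merkulov}.

Optical tomography is the main tool for diagnosing these effects. Cogan \emph{et al.} showed that two linear excitation polarizations, followed by time-resolved circular detection, reveal the full Bloch vector \cite{cogan20}. They demonstrated this on the dark exciton, which a laser pulse can initialize directly. For a hole, the initial state is usually heralded by a further photon. Huang \emph{et al.} thus used two-photon coincidences to reconstruct the trajectory of a hole spin in a C-band QD \cite{huang}. They found a precession plane inclined by about $18^\circ$, and left open whether the $g$-tensor, the nuclei or a misalignment was responsible. Peniakov \emph{et al.} have since measured the process map of one emission cycle in the C-band from three-photon coincidences, and predicted longer states by iterating it \cite{peniakov}. Stabilizer measurements on longer chains have used five-photon events, with fidelities extrapolated through a parametric model \cite{huet}.

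These methods share two limitations. Every additional photon lowers the event rate by the detection efficiency $\eta$. Moreover, an average over the noise does not fix the multiphoton state, because the same nuclear field acts on many successive cycles. The quantity needed to predict long states is the probability distribution of the fields.

Here, we show that this distribution can be recovered by detecting only one photon per pulse train, and every multiphoton state by detecting two. Our protocol builds on several known ideas. Circularly polarized pulses orient a resident spin, and luminescence can read it out \cite{shabaev,gywat}. Intermediate optical pulses give access to higher-order spin correlators \cite{bechtold}. Repeated measurements characterize the scalar noise that dephases a qubit \cite{sakuldee,jin}, and the density of an ensemble of Bloch equations can be identified under continuous control \cite{chen}. The new step is a combination of excitation pulses that cancels the random emission time exactly. Count rates then become moments of a finite set of functions, which we invert in closed form for both Larmor vectors. The work is entirely analytical.

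We consider the hole--trion system of Ref.~\cite{huang}; the same treatment applies to a resident electron. The ground states $|{\Uparrow}\rangle$ and $|{\Downarrow}\rangle$ couple to the two trion states through R- and L-polarized light travelling along the growth axis $\z$. The Bloch vector obeys $\dot{\boldsymbol S}=\boldsymbol\Omega_g\times\boldsymbol S\equiv A\boldsymbol S$ in the ground state and $\dot{\boldsymbol S}=\boldsymbol\Omega_e\times\boldsymbol S\equiv B\boldsymbol S$ in the trion. For any vector we write $S_\pm=S_x\pm iS_y$. Each Larmor vector has a transverse part $w=\Omega_+$, a longitudinal part $l=\Omega_z$ and a magnitude $\omega$.

A short, linearly polarized pulse transfers the spin to the trion through the map
\begin{equation}
K_\varphi:\qquad S_\pm\to\kappa\,e^{\pm i\varphi}S_\pm,\qquad S_z\to\nu S_z ,
\end{equation}
with $\varphi=0,\pi/2,\pi$ for H, D and V polarization. The coherence $\kappa$ and the polarization memory $\nu$ lie in $(0,1]$ and are unknown. A circular pulse of helicity $\sigma=\pm1$ excites only the matching spin state, and leaves that trion with Bloch vector $\sigma\nu\z$. The trion decays at a known rate $\gamma$ according to the circular selection rules. The coherence between the R and L decay paths is multiplied by an unknown complex constant $\xi$, with $|\xi|\le1$. Pulses are separated by several lifetimes, and we neglect the probability that a trion survives until the next one.

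Rotating $\boldsymbol\Omega_g$ and $\boldsymbol\Omega_e$ together about $\z$ commutes with every optical operation, so we use this freedom to make $w_g$ real and positive. The parameters
\begin{equation}
\lambda=(w_g,\;l_g,\;w_e,\;l_e,\;\kappa,\;\nu)
\end{equation}
are constant during a pulse train. They are drawn independently for each train from an unknown distribution $\mu$, and $\avg{\cdot}$ denotes the average over $\mu$. The noise need not be weak, Gaussian, or independent between the two carriers. We require only that, with probability one,
\begin{equation}
w_g\neq0,\qquad w_e\neq0,\qquad \omega_g<\pi/\Delta ,
\label{eq:cond}
\end{equation}
where $\Delta$ is the step in which the pulse delays are varied. The first two conditions hold whenever the Larmor vectors have a probability density, and the third prevents aliasing.

\section*{Spin precession from single-photon count rates}

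We first show how to dispense with the heralding photon. Let $\boldsymbol a(t)=e^{At}\z$ be the trajectory of a hole prepared in $|{\Uparrow}\rangle$. Let $\boldsymbol b(t)=e^{-Bt}\z$ be the axis along which the initial trion spin is measured when a photon is detected in the circular basis at time $t$. The degree of circular polarization (DCP) recorded in heralded tomography \cite{huang} is then
\begin{equation}
\mathcal C(t_g,t_e;\varphi)=\avg{\boldsymbol b(t_e)\cdot K_\varphi\,\boldsymbol a(t_g)},
\label{eq:C}
\end{equation}
where $t_g$ and $t_e$ are the times spent in the ground and excited states.

A photon that is not read still acts on the spin. It removes the transverse components at the moment of emission, which is described by the projector $\Pi=\z\z\T$. Averaging over that moment, a trion with initial Bloch vector $\boldsymbol S$ leaves a hole with Bloch vector $e^{AT}M\boldsymbol S$ at a time $T$ after the pulse, where
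\begin{equation}
M=\gamma\int_0^\infty e^{-\gamma t}\,e^{-At}\,\Pi\,e^{Bt}\,dt .
\label{eq:M}
\end{equation}
Leaving out the free precession $e^{AT}$, a linear pulse therefore acts as $X_\varphi=MK_\varphi$. A circular pulse excites a fraction $(1+\sigma S_z)/2$ of the population and leaves the rest along $-\sigma\z$, so it acts as
\begin{equation}
\boldsymbol S\;\to\;\frac{\sigma}{2}\,(\nu M-1)\z+X_{\rm c}\boldsymbol S,\qquad X_{\rm c}=\tfrac12(\nu M+1)\,\Pi .
\label{eq:circ}
\end{equation}
Only the first term depends on the helicity, and it does not depend on the incoming state. Choosing $\sigma$ at random and weighting the later counts by $\sigma$ thus isolates a reproducible spin polarization, without any detection.

This already reproduces heralded tomography at a higher rate. Follow such a pump with a linear probe after a delay $T$, and record the time-resolved DCP of the probe photon alone. Weighted by $-2\sigma$, it equals $\avg{\boldsymbol b(t_e)\cdot K_\varphi e^{AT}(1-\nu M)\z}$, which differs from $\mathcal C(T,t_e;\varphi)$ by at most $\avg{|M\z|}$. The mean parameters of Ref.~\cite{huang} are $\omega_g\approx26.8$~ns$^{-1}$, $\omega_e\approx10.6$~ns$^{-1}$ and $\gamma\approx1.25$~ns$^{-1}$. With an in-plane trion axis they give $|M\z|<0.06$ (see Methods). The second moment of the unbiased estimator is $4/\eta$ per train, against $1/\eta^2$ with heralding. At $\eta=1\%$, the same shot noise is reached with 25 times fewer trains.

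The readout can be simplified further. We end the train with a circular probe of random helicity $\sigma'$, and count its photon on a polarization-insensitive detector gated to that pulse. The count $n_{\rm c}\in\{0,1\}$ has mean $\eta(1+\sigma'S_z)/2$. Suppose that pulses $X_1,\dots,X_r\in\{X_0,X_{\pi/2},X_\pi,X_{\rm c}\}$ lie between pump and probe, with successive delays $\tau_0,\dots,\tau_r$. Then $Y=4\sigma\sigma'n_{\rm c}/\eta$ has second moment $8/\eta$ and mean
\begin{equation}
\mathcal S=\avg{\z\T e^{A\tau_r}X_r\cdots e^{A\tau_1}X_1\,e^{A\tau_0}(\nu M-1)\z}.
\label{eq:signal}
\end{equation}
The constant term of an intermediate circular pulse is uncorrelated with $\sigma$ and drops out. Measuring $\mathcal S$ needs no coincidences, no polarization analyzer and no timing within the radiative decay.

\section*{Complete tomography of the spin noise}

The average in Eq.~\eqref{eq:C} discards information that matters for entanglement generation. For in-plane axes, with $\chi=\arg w_e$, it reads
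\begin{equation}
\mathcal C=\avg{\nu\cos\omega_gt_g\cos\omega_et_e-\kappa\cos(\varphi-\chi)\sin\omega_gt_g\sin\omega_et_e}.
\end{equation}
Consider two devices with the same fixed frequencies and $\nu=\xi=1$. In the first, $\kappa=1$ and $\chi=\pm\psi$ with equal probability, where $0<\psi<\pi/2$. In the second, $\kappa=\cos\psi$ and $\chi=0$. Their correlations $\mathcal C$ agree for all times and polarizations. Yet in the limit of short lifetime the first emits perfect cluster states, because the trion axis then plays no role. The second suffers a phase flip on each photon with probability $\sin^2(\psi/2)$, and its $N$-photon fidelity is $\cos^{2N}(\psi/2)$.

To separate such cases we need higher moments of the spin response. The obstacle is that the unknown emission time in Eq.~\eqref{eq:M} links the evolution before each emission to the evolution after it. However, $(X_0+X_\pi)/2=\nu M\Pi$, and comparison with Eq.~\eqref{eq:circ} gives
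\begin{equation}
\boxed{\;2X_{\rm c}-\tfrac12\,(X_0+X_\pi)=\Pi\;}
\label{eq:virtual}
\end{equation}
for every $\lambda$ and $\gamma$. Running a train with a circular, an H and a V pulse in one position, and combining the three count rates, is thus equivalent to applying an instantaneous projector there. Signed combinations of operations are familiar from quantum error mitigation \cite{temme}. This one requires no knowledge of the noise.

Since $\Pi$ has rank one, inserting it cuts Eq.~\eqref{eq:signal} into scalar factors. We use two kinds of block between projectors, a plain delay and a pair of delays enclosing one linear pulse:
\begin{equation}
p(T)=\z\T e^{AT}\z,\qquad f(T,T';\varphi)=\z\T e^{AT}MK_\varphi\,e^{AT'}\z .
\end{equation}
Five delays suffice, $T_j=T_0+j\Delta$ with $j=0,\dots,4$. We collect the five values $p(T_j)$ and the 27 values $f(T_j,T_k;\varphi)$, with $j,k\le2$ and $\varphi=0,\pi/2,\pi$, into a vector $F(\lambda)\in[-1,1]^{32}$. A train consisting of the pump, a delay $T_j$, then $n$ blocks each preceded by $\Pi$, and finally the probe, has at most $2n+2$ pulses. It measures
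\begin{equation}
\avg{u_j\,F_{i_1}F_{i_2}\cdots F_{i_n}},\qquad u_j=\z\T e^{AT_j}(\nu M-1)\z ,
\label{eq:moments}
\end{equation}
where the indices $i_1,\dots,i_n$ can be chosen freely.

Two properties of these functions are proved in the Methods, under conditions \eqref{eq:cond}:
\begin{enumerate}
\item[(i)] $\lambda$ can be computed from $F(\lambda)$ by explicit real-analytic formulas.
\item[(ii)] $u_0$, $u_1$ and $u_2$ never vanish together.
\end{enumerate}
They lead to our main result.

\medskip
\noindent\textbf{Result 1.} \emph{The single-photon count rates \eqref{eq:signal} determine the distribution $\mu$ uniquely. Suppose further that $\mu$ is supported in a known compact set $\Lambda_0$ satisfying \eqref{eq:cond}, and that $h(\lambda)$ is real-analytic near $\Lambda_0$. Then $\avg{h}$ can be estimated with root-mean-square error $\varepsilon\le1/2$ from $C\varepsilon^{-q}/\eta$ trains, each of at most $C\log(1/\varepsilon)$ pulses. The constants $C$ and $q$ depend on $h$, $\Lambda_0$, $\gamma$ and the delays, but not on $\mu$ or $\eta$.}
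\medskip

To prove uniqueness, fix $j\le2$ and consider the finite signed measure $u_j\mu$. Equation~\eqref{eq:moments} lists all moments of its image under $F$. That image lies in a cube, on which polynomials are dense among continuous functions, so the moments determine it. By (i), $F$ has a continuous inverse on its range, and hence $u_j\mu$ itself is determined. By (ii), we may then form
\begin{equation}
\mu=\sum_{j=0}^{2}\frac{u_j}{u_0^2+u_1^2+u_2^2}\;(u_j\mu).
\label{eq:mu}
\end{equation}
The bound on the number of trains is derived in the Methods.

Result 1 contains the heralded measurement as a special case, since Eq.~\eqref{eq:C} is the average of an analytic function of $\lambda$. It also yields the distributions of $\omega_g$ and $\omega_e$. These give the full dephasing envelopes, where Ref.~\cite{huang} obtained a lower bound on the hole coherence time. The two devices above are separated by six-pulse trains. The combination $f(\pi/2)-[f(0)+f(\pi)]/2$ is proportional to $\kappa\sin\chi$, whose second moment is $\sin^2\psi$ for the first device and zero for the second.

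The distribution also resolves an inclined precession plane into distinct contributions. A tilt of the hole axis out of the sample plane appears in $l_g/\omega_g$. An in-plane angle between the two Larmor axes \cite{serov,ramesh} appears in $\chi$. A common offset of the laser polarization shifts $\chi$ alone, so this part can be removed with a wave plate and cannot be mistaken for a tilt. Overhauser fluctuations appear as the spread of these quantities, separately from the excitation errors $\kappa$ and $\nu$.

\section*{Multiphoton state tomography}

The only model parameter not contained in $\mu$ is the emission coherence $\xi$. To measure it, we insert one extra linear pulse after the pump and detect its photon in a linear basis, in coincidence with the probe photon.

\medskip
\noindent\textbf{Result 2.} \emph{These two-photon correlations, together with the count rates of Result 1, determine the polarization density matrix of the $N$ photons emitted from an initially unpolarized spin, for every $N$ and every train of linear pulses. If $\mu$ is supported in $\Lambda_0$, any fixed $N$-photon observable can be estimated with root-mean-square error $\varepsilon\le1/2$ from $C\varepsilon^{-q}/\eta^{2}$ trains, with $C$ and $q$ independent of $\mu$, $\xi$ and $\eta$. For time- and polarization-resolved photon counting on independent trains of bounded length, the exponents of $\eta$ in Results 1 and 2 cannot be reduced.}
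\medskip

To obtain the state, we extend the Bloch vector to $(S_0,\boldsymbol S)$, where $S_0$ is the trace. Precession and $K_\varphi$ leave $S_0$ unchanged. An emission weighted by a photon observable $O$ acts as
\begin{equation}
W(O):\ (S_0,\boldsymbol S)\to
\left\{
\begin{aligned}
&(S_0,\ \Pi\boldsymbol S), && O=1,\\
&(S_z,\ S_0\z), && O=|R\rangle\langle R|-|L\rangle\langle L|,\\
&(0,\ \Xi_\alpha\boldsymbol S), && O=e^{i\alpha}|R\rangle\langle L|+\text{h.c.},
\end{aligned}
\right.
\end{equation}
where $\Xi_\alpha$ sends $S_+\to\xi e^{i\alpha}S_+$ and $S_z\to0$. For pulses of polarization $\varphi_k$ followed by delays $\tau_k$, the expectation value of $O_1\otimes\dots\otimes O_N$ is the $S_0$ component of
\begin{equation}
\avg{\mathcal M_N\cdots\mathcal M_1}(1,\boldsymbol 0),\qquad
\mathcal M_k=\gamma\int_0^\infty e^{-\gamma t}\,e^{A(\tau_k-t)}\,W(O_k)\,e^{Bt}K_{\varphi_k}\,dt .
\label{eq:Nphoton}
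\end{equation}
This is a known function of $\mu$ and $\xi$. The determination of $\xi$, the number of trains and the lower bounds are treated in the Methods. Heralded states are included by projecting the first photon onto R or L. Delays and polarizations can therefore be optimized for a given device without further measurements.

Equation~\eqref{eq:Nphoton} averages a product of cycles, whereas iterating a process map multiplies averages. The two differ even in the simplest case. Take a short lifetime, ideal optics and an in-plane axis, and let the spin turn through $\pi/2+\delta$ in each cycle, with $\delta$ quasi-static. Starting from $|{\Uparrow}\rangle$, each cycle multiplies the overlap with the ideal spin--photon cluster state by $\cos(\delta/2)$. The true fidelity is $\avg{\cos^{2N}(\delta/2)}$, while iterating even the exact one-cycle map gives $\avg{\cos^{2}(\delta/2)}^N$. By Jensen's inequality, the latter is strictly smaller for $N\ge2$ whenever $\cos^2(\delta/2)$ fluctuates. Result 2 recovers the true value while detecting one photon fewer than the process tomography of Ref.~\cite{peniakov}.

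\section*{Conclusion}

We have shown that single-photon count rates determine the joint distribution of both Larmor vectors of a charged QD, and that two-photon correlations then fix all of its multiphoton polarization states. Compared with the state and process tomography of Refs.~\cite{huang,peniakov}, each task needs one detected photon fewer and returns information that a noise average loses. The only controls are the delays and polarizations of the excitation pulses.

These conclusions hold within the stated model. Process tomography assumes less about a single cycle, and remains the appropriate tool when hole mixing spoils the emission selection rules or when the fields change within a train. The relative polarizations of the pulses must be calibrated. We have not evaluated the constants $C$ and $q$. They can be large for long states or broad distributions, so the advantage proved for general observables is in the scaling with $\eta$. When $\omega_g\ll\gamma$ and $\nu=1$, the pump polarization is only of order $\omega_g/\gamma$, and a heralded start may be preferable for bright sources. The natural next step is to measure the lowest moments in Eq.~\eqref{eq:moments} on a telecom device, where photon loss makes the reduction in coincidence order most valuable.

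\section*{Methods}

\noindent\textbf{Precession in closed form:}

For either manifold, Rodrigues' formula gives the components of $\z$ after precessing for a time $t$:
\begin{equation}
S_z=1-|w|^2\,\frac{1-\cos\omega t}{\omega^2},\qquad
S_+=w\left[-i\,\frac{\sin\omega t}{\omega}+l\,\frac{1-\cos\omega t}{\omega^2}\right].
\label{eq:rod}
\end{equation}
Write $l_g=\omega_g\cos\theta$ and $w_g=\omega_g\sin\theta>0$. Then $\boldsymbol a(t)=\sum_{m=-1}^{1}\boldsymbol a^{(m)}e^{im\omega_gt}$. With $y_m=a_z^{(m)}$, the components are
\begin{equation}
y_0=\cos^2\theta,\quad y_{\pm1}=\tfrac12\sin^2\theta,\quad
a_+^{(0)}=\sin\theta\cos\theta,\quad a_+^{(\pm1)}=\mp\tfrac12\sin\theta\,(1\pm\cos\theta),
\label{eq:am}
\end{equation}
and $a_-^{(m)}=a_+^{(-m)}$. Substituting into Eq.~\eqref{eq:M} gives
\begin{equation}
e^{AT}M=\sum_m e^{im\omega_gT}\,\boldsymbol a^{(m)}\boldsymbol\beta(s_m)\T,\qquad
\boldsymbol\beta(s)=\gamma\int_0^\infty e^{-st}\,\boldsymbol b(t)\,dt,\qquad s_m=\gamma+im\omega_g .
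\label{eq:Mfourier}
\end{equation}
Equation~\eqref{eq:rod} with $t\to-t$ gives $\boldsymbol b(t)$, whose Laplace transform is
\begin{equation}
\beta_z=G\,(s^2+l_e^2),\quad \beta_+=G\,w_e(l_e+is),\quad \beta_-=G\,\bar w_e(l_e-is),\qquad
G=\frac{\gamma}{s\,(s^2+\omega_e^2)} .
\label{eq:beta}
\end{equation}
None of these quantities vanishes or diverges when $\operatorname{Re}s>0$ and $w_e\ne0$.

The $\boldsymbol a^{(m)}$ are mutually orthogonal and sum to $\z$, so $|M\z|\le\max_m|\beta_z(s_m)|$. For $l_e=0$ we have $\beta_z=\gamma s/(s^2+\omega_e^2)$. The rates quoted in the main text follow from the $g$-factors 0.254 and 0.10, the field of 1.2~T and the lifetime of 0.8~ns in Ref.~\cite{huang}. They give $\beta_z(s_0)\approx0.014$ and $|\beta_z(s_{\pm1})|\approx0.055$.

\medskip
\noindent\textbf{Recovering $\lambda$ from the blocks (property (i)):}

\emph{Ground-state frequency.} Since $p(T)=y_0+2y_1\cos\omega_gT$, the differences
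\[
d_j=p(T_{j+1})-p(T_j)=-4y_1\sin(\omega_g\Delta/2)\,\sin[\omega_g(T_j+\Delta/2)]
\]
satisfy $d_{j-1}+d_{j+1}=2d_j\cos\omega_g\Delta$. As $0<\omega_g\Delta<\pi$, the values $d_1$ and $d_2$ cannot both vanish. Hence $\omega_g$ follows from
\begin{equation}
\cos\omega_g\Delta=\frac{d_1(d_0+d_2)+d_2(d_1+d_3)}{2\,(d_1^2+d_2^2)} .
\end{equation}
The numbers $1$ and $e^{\pm i\omega_g\Delta}$ are distinct. Any function $\sum_{m=-1}^1c_me^{im\omega_gT}$ is therefore fixed by its values at $T_0,T_1,T_2$, through an invertible Vandermonde matrix. Applied to $p$, this gives $y_1$ and $\sin\theta=\sqrt{2y_1}$.

\emph{Ground-state axis.} Apply the same inversion to both delays of $f$, and set $s=s_1$. By Eq.~\eqref{eq:Mfourier}, the coefficient of $e^{i\omega_g(T+mT')}$, divided by $y_1$, is
\begin{equation}
\boldsymbol\beta(s)\T K_\varphi\,\boldsymbol a^{(m)}=Z_0\,y_m+\tfrac12e^{i\varphi}Z_-\,a_+^{(m)}+\tfrac12e^{-i\varphi}Z_+\,a_+^{(-m)},
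\qquad Z_0=\nu\beta_z,\quad Z_\pm=\kappa\beta_\pm .
\end{equation}
The functions $1,e^{i\varphi},e^{-i\varphi}$ are linearly independent on $\varphi=0,\pi/2,\pi$, so the three terms are known separately for each $m$. The first term gives $Z_0$. Because $a_+^{(-1)}-a_+^{(1)}=\sin\theta$, the other two give $Z_-$ and $Z_+$. The product $Z_-a_+^{(0)}=Z_-\sin\theta\cos\theta$ then gives $\cos\theta$, including its sign. This fixes $w_g$ and $l_g$.

\emph{Trion frequency.} From Eq.~\eqref{eq:beta}, $Z_+Z_-=\kappa^2|w_e|^2G^2(s^2+l_e^2)$, and so
\begin{equation}
J\equiv\frac{Z_0}{s\,Z_+Z_-}=\frac{\nu}{\gamma\kappa^2|w_e|^2}\,\bigl(\gamma^2-\omega_g^2+\omega_e^2+2i\gamma\omega_g\bigr).
\end{equation}
The prefactor is real and positive. Therefore $\operatorname{Im}J>0$ and
\begin{equation}
\omega_e^2=\omega_g^2-\gamma^2+2\gamma\omega_g\,\frac{\operatorname{Re}J}{\operatorname{Im}J},
\end{equation}
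which also fixes $G$.

\emph{Trion axis and excitation errors.} We now know
\[
\overline{Z_-/G}=\kappa w_e\,(l_e+\omega_g+i\gamma),\qquad Z_+/G=\kappa w_e\,(l_e-\omega_g+i\gamma).
\]
Their difference is $2\omega_g\kappa w_e$ and their sum is $2\kappa w_e(l_e+i\gamma)$, which gives $\kappa w_e$ and $l_e$. Finally, $|w_e|^2=\omega_e^2-l_e^2$ separates $\kappa$ from $w_e$, and $\nu=Z_0/[G(s^2+l_e^2)]$.

In every step the denominators are nonzero, the square roots have positive arguments, and the argument of the arccosine lies in $(-1,1)$. Taking real parts where a real number is required, these formulas define a real-analytic map $\Psi$ on an open neighbourhood of the range of $F$, with $\Psi(F(\lambda))=\lambda$. The condition $w_e\neq0$ cannot be dropped. If it fails, $\boldsymbol b(t)=\z$, and no signal \eqref{eq:signal} depends on $l_e$ or $\kappa$.

\medskip
\noindent\textbf{The pump never fails (property (ii)):}

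Equation~\eqref{eq:Mfourier} gives $u_j=\sum_my_m[\nu\beta_z(s_m)-1]\,e^{im\omega_gT_j}$. Since $|b_z|\le1$ and $\omega_g>0$,
\[
\operatorname{Re}\beta_z(s_1)=\gamma\int_0^\infty e^{-\gamma t}\cos(\omega_gt)\,b_z(t)\,dt<1 .
\]
The $m=1$ coefficient is thus nonzero. The Vandermonde matrix is invertible, so $u_0,u_1,u_2$ cannot all vanish.

\medskip
\noindent\textbf{Number of trains:}

We use the Bernstein--Walsh--Siciak theorem \cite{siciak} in the following form. If a function is real-analytic near a finite union $\mathcal K$ of closed cubes in $\mathbb R^d$, then there are polynomials of total degree at most $n$ that approximate it on $\mathcal K$ with uniform error at most $C_1\varrho^n$, for constants $C_1$ and $\varrho<1$.

By (i) and (ii), the functions $h_j=[h\,u_j/(u_0^2+u_1^2+u_2^2)]\circ\Psi$ are real-analytic near the compact set $F(\Lambda_0)\subset\mathbb R^{32}$. Cover this set by a finite union $\mathcal K$ of cubes inside their domain, and let $Q_{j,n}$ be the approximating polynomials. Since $h=\sum_ju_j\,h_j(F)$ and $|u_j|\le2$,
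\begin{equation}
\Bigl|\avg{h}-\sum_{j=0}^2\avg{u_j\,Q_{j,n}(F)}\Bigr|\le6\,C_1\varrho^n
\label{eq:bias}
\end{equation}
for every $\mu$ supported in $\Lambda_0$.

The $Q_{j,n}$ are bounded on one fixed cube of $\mathcal K$, uniformly in $n$. Expanded in products of Chebyshev polynomials on that cube, each has at most $(n+1)^{32}$ uniformly bounded coefficients. The monomial coefficients of each such product have absolute values summing to at most an exponential in $n$. The absolute values of the coefficients of $Q_{j,n}$ therefore sum to at most $C_2L^n$, for constants $C_2$ and $L$.

Each monomial is a moment \eqref{eq:moments} containing at most $n$ projectors, and the weights in Eq.~\eqref{eq:virtual} have absolute values summing to 3. The sum in Eq.~\eqref{eq:bias} is thus a linear combination of physical signals \eqref{eq:signal}, with total absolute weight $\mathcal W\le3C_2(3L)^n$. In each repetition, choose a train with probability proportional to its absolute weight, and record $\pm\mathcal WY$ according to the sign of that weight. The mean of $\mathcal N$ repetitions is unbiased for the sum and has variance at most $8\mathcal W^2/(\eta\mathcal N)$. Take the smallest $n$ for which Eq.~\eqref{eq:bias} is at most $\varepsilon/2$. Then $n=O(\log(1/\varepsilon))$ and $\mathcal W$ is polynomial in $1/\varepsilon$, so $\mathcal N=\lceil32\mathcal W^2/(\eta\varepsilon^2)\rceil$ completes the proof of Result 1.

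\medskip
\noindent\textbf{Emission coherence:}

Insert a pulse, randomly H or V, at a time $T_j$ after the pump, and follow it by a delay $T_k$ and the remaining blocks. Analyze its photon at angle $\alpha$, with outcome $o=\pm1$, or $o=0$ if it is lost. The estimator $Yo/\eta$ has second moment $8/\eta^2$. The polarization average replaces $K_\varphi$ by $\nu\Pi$, so the signal factorizes as before, with the additional factor
\begin{equation}
\nu\gamma\int_0^\infty e^{-\gamma t}\,\z\T e^{A(T_k-t)}\,\Xi_\alpha\,e^{Bt}\z\,dt=\operatorname{Re}\bigl[\xi e^{i\alpha}v_k\bigr].
\end{equation}
For real $w_g$, Eq.~\eqref{eq:rod} gives $\overline{a_+(-t)}=a_+(t)$, and hence
\begin{equation}
v_k=\nu\sum_ma_+^{(m)}\,e^{im\omega_gT_k}\,\frac{\gamma\,w_e\,(l_e-is_m)}{s_m\,(s_m^2+\omega_e^2)} .
\end{equation}
The $m=\pm1$ coefficients are nonzero, so $v_0,v_1,v_2$ never vanish together. Two analyzer angles yield all complex moments $\xi\avg{u_jv_kF_{i_1}\cdots F_{i_n}}$. As in Result 1, these determine the measures $\xi u_jv_k\mu$, and with them
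\begin{equation}
\xi=\sum_{j,k=0}^{2}\avg{\xi\,u_jv_k\;\frac{u_j\,\bar v_k}{\sum_iu_i^2\,\sum_i|v_i|^2}} .
\end{equation}
The fraction is real-analytic in $\lambda$. The polynomial approximation above therefore estimates $\xi$ from $C\varepsilon^{-q}/\eta^2$ trains.

Apart from the factors $e^{A\tau_k}$ and $K_{\varphi_k}$, the integral in Eq.~\eqref{eq:Nphoton} is the solution $I$ of $(\gamma+A)I-IB=\gamma W$. This linear system is invertible, because all its eigenvalues have real part $\gamma$. Every $N$-photon expectation value is thus a polynomial in $\xi$ and $\bar\xi$, whose coefficients are averages of real-analytic functions of $\lambda$. Estimating those coefficients by Result 1, and clipping all estimates to their known bounded ranges, gives the upper bound in Result 2.

\medskip
\noindent\textbf{Lower bounds:}

Consider trains of at most $r$ pulses. Loss can be modelled by opening the detection path for each pulse independently with probability $\eta$. If no path is open, the record is empty. The records of any two devices therefore differ in total variation by at most $r\eta$ per train, and distinguishing them with fixed confidence takes at least of order $1/(r\eta)$ trains.

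If only one path is open, the record does not depend on $\xi$. Unread emissions do not involve $\xi$, and the linear-basis term of $W$ has zero trace. Two or more paths are open with probability at most $r^2\eta^2/2$. Distinguishing two devices that differ only in $\xi$ thus takes at least of order $1/(r\eta)^2$ trains. This distinction is essential to the multiphoton state. For $\xi=0$ the output is diagonal in the circular basis and separable, whereas for $\xi=1$ it can be arbitrarily close to a cluster state.

\medskip
\noindent\textbf{Incomplete excitation:}

The projector \eqref{eq:virtual} remains available if pulses excite with a known probability $P<1$. Suppose that a failed linear pulse leaves the spin unchanged. It then realizes $PX_\varphi+(1-P)$, and combining it with a train in which the pulse is omitted restores $X_\varphi$. A circular pulse, averaged over helicity, realizes
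\[
\tfrac12P\,\nu M\Pi+(1-\tfrac12P)\,\Pi+R\,(1-\Pi),
\]
where $R$ is the known fraction of transverse spin that survives. Since $|R|\le\sqrt{1-P}<1-P/2$, the coefficient $1-P/2-R$ of $\Pi$ is nonzero. Hence $\Pi$ is again a linear combination of available operations. For an initially unpolarized spin, the pump, the probe and the analyzed pulse each contribute only an overall factor $P$.

\section*{Data Availability}
No experimental or simulated data were generated. The device parameters used for illustration are taken from Ref.~\cite{huang}.

\end{document}
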